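# Sharp fluctuations around fluid limits with random initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker, Chigansky, Hamza and Klebaner showed that a one-dimensional diffusion with small noise, started near an unstable fixed point, converges after a logarithmic time to the deterministic flow with a random initial condition. We extend their theorem to multitype diffusions of any dimension, remove its global bounds, and determine the exact order and limiting form of the error. In dimension one the error has order $\sqrt\varepsilon$ and satisfies a functional central limit theorem. In higher dimensions there are four regimes. We also answer a question of Bauman, Chigansky and Klebaner on the discrete-time analogue.

## 1. Known results and what is new

Consider $dX=f(X)dt+\sqrt{\varepsilon\sigma(X)}\,dB$ with $X_0=\varepsilon$, where $f(0)=\sigma(0)=0$, $a=f'(0)>0$ and $\sigma'(0)>0$. Put $T=a^{-1}\log(1/\varepsilon)$. The main theorem of [1] states that
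$$X_{T+t}\to H(We^{at})\quad\text{in probability, locally uniformly in }t\ge0. \tag{1}$$
Here $H(w)=\lim_{t\to\infty}\phi_t(we^{-at})$, $\phi$ is the flow of $f$, and $W$ is the martingale limit of the linearized Feller diffusion driven by the same $B$. The theorem assumes that $\sigma,\sigma',\sigma'',f''$ are bounded and that $f'\le f'(0)$. It gives no rate. The authors conjecture that this description of $H$ remains valid in higher dimensions.

The strongest related results I know are the following.

- Avram and Cresson [2] replace boundedness of $\sigma$ by conditions on the scale function. Their result is one-dimensional and has no rate.
- For multitype jump processes, Barbour, Hamza, Kaspi and Klebaner [3] prove an approximation by a randomly delayed trajectory, with error $\varepsilon^{\gamma}$ for some unspecified $\gamma>0$. Further first-order results for one or two types are in [4, 5, 6].
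- The best rate for a limit of type (1) is due to Bauman, Chigansky and Klebaner [7]. For a one-type discrete-time model with carrying capacity $K=1/\varepsilon$, they obtain $O_P(K^{-1/2}\log K)$. They ask whether the logarithm is avoidable and whether a central limit theorem holds.

This paper proves three new results.

1. The limit (1) holds for multitype diffusions of any dimension, with resident populations allowed and with no global bounds on the coefficients. This proves the conjecture of [1] for diffusions (Theorem 1(a)).
2. We find the exact order of the error, apart from one degenerate case noted below, and prove functional limit theorems for it (Theorem 1(b)–(d)). This is new already in the setting of [1] (Corollary 2).
3. In the model of [7] the error is $O_P(\sqrt{\log K/K})$. A central limit theorem shows that this rate cannot be improved (Theorem 3).

As in [1, 7], all errors refer to the pathwise coupling that defines $W$.

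Some ingredients are classical. Mixed normal limits and the spectral threshold $a/2$ are known for linear branching processes [8, 9, 10]. Lemma 1(a) uses the Lyapunov–Perron method. Lemma 4 replaces the Yamada–Watanabe smoothing of $|x|$, used in [11, 1], by a homogeneous smoothing. This gives a Lipschitz estimate in place of a logarithmic one.

## 2. Setting and main theorem

Let $d\ge1$, $m\ge0$ and $n=d+m$. Write $x=(u,v)\in\mathbb R^d\times\mathbb R^m$, and identify $u$ with $(u,0)$ and $v$ with $(0,v)$. The coordinates $u$ are the invading types. The coordinates $v$ are the deviations of the residents from equilibrium.

Let $X=(U,V)$ be any solution, with values in $\mathbb R_+^d\times\mathbb R^m$, of
$$dX_t=f(X_t)\,dt+\sqrt\varepsilon\,g(X_t)\,dB_t,\qquad X_0=\varepsilon y,\quad y\in\mathbb R^d_+\setminus\{0\}.$$
Here $B$ is a standard Brownian motion of any finite dimension. The filtered probability space may depend on $\varepsilon$, and uniqueness is not needed.

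**(A1)** $f\in C^2(\mathbb R^n)$, $f(0)=0$, $f_u(0,v)=0$, and the flow $\phi_t$ of $f$ exists for all $t\ge0$. In
$$A=f'(0)=\begin{pmatrix}M&0\\A_{21}&D\end{pmatrix},$$
the matrix $M$ is irreducible, has nonnegative off-diagonal entries, and has Perron eigenvalue $a>0$.

**(A2)** $g$ is continuous and its first $d$ rows are $\sqrt{u_i^+}\,c_i(x)$. The $c_i$ are continuous, $c_i(x)=c_i(0)+O(|x|)$ near $0$, and the vectors $c_i(0)$ are nonzero and pairwise orthogonal.

**(A3)** Let $g_v$ denote the last $m$ rows of $g$. One of the following holds.

- *Quiet case* (put $\mu=0$): $|g_v(x)|^2\le C|u|$ on bounded sets, and the eigenvalues of $D$ have real part $<a/2$. This includes $m=0$.
- *Noisy case* (put $\mu=1$): $f\in C^3$, and the eigenvalues of $D$ have negative real part.

Only the values of the coefficients on the state space of $X$ matter, so they may be modified elsewhere.

**Spectral notation.** The eigenvalue $a$ of $A$ is simple and strictly dominant, so $|e^{At}|\le Ce^{at}$ for $t\ge0$. Let $r=(r_u,r_v)$ and $\ell=(\ell_u,0)$ be its right and left eigenvectors, with $r_u,\ell_u>0$ and $\ell r=1$. Put $Q(x)=f(x)-Ax$ and $T=a^{-1}\log(1/\varepsilon)$.

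Let $P_+,P_0,P_-$ be the spectral projections of $A$ for real parts $>a/2$, $=a/2$ and $<a/2$. Their ranges are $E_+,E_0,E_-$. By (A3), $P_+$ and $P_0$ annihilate $\{0\}\times\mathbb R^m$. Let $k$ be the size of the largest Jordan block of $A$ on $E_0$, with $k=0$ if $E_0=\{0\}$. Define
$$\nu=\max(2k-1,\mu),\qquad \lambda_\varepsilon=\sqrt{\varepsilon T^{\nu}}.$$

**The branching diffusion.** Let $g_0(x)$ have rows $\sqrt{u_i}\,c_i(0)$ for $i\le d$, and zero rows otherwise. Let $Y$ be the multitype Feller diffusion
$$dY=MY\,dt+g_0(Y)\,dB,\qquad Y_0=y,$$
which is a pathwise unique strong solution [11]. Since $\mathsf EY_t=e^{Mt}y=O(e^{at})$, the limit
$$\mathbf W=\lim_{t\to\infty}e^{-At}P_+Y_t=P_+y+\int_0^\infty e^{-As}P_+g_0(Y_s)\,dB_s \tag{2}$$
exists a.s. and in $L^2$. Put $W=\ell\mathbf W=\lim e^{-at}\ell Y_t$. Then $\mathsf EW=\ell y>0$.

**Deterministic objects.** Lemma 1 shows that the following are well defined:
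$$\mathcal H(z)=\lim_{t\to\infty}\phi_t(e^{-At}z)\quad(z\in E_+),\qquad H(w)=\mathcal H(wr)=\lim_{t\to\infty}\phi_t(we^{-at}r).$$
Put $x_t=H(We^{at})$ for $t\in\mathbb R$. For $w\ge0$, let $G=\mathcal S_wF$ be the solution of
$$G_t=F_t+\int_{-\infty}^te^{A(t-s)}Q'(H(we^{as}))\,G_s\,ds. \tag{3}$$

**The limiting noise.** If $\nu=0$, let $\beta$ be a two-sided Brownian motion independent of $\mathbf W$, and put
$$\Phi_t=\int_{\mathbb R}e^{A(t-s)}\big[\mathbf 1_{s\le t}\,g(x_s)-P_+g_0(We^{as}r)\big]\,d\beta_s. \tag{4}$$
If $\nu\ge1$, put
$$\Phi_t=e^{At}\big(\sqrt W\,\xi+W\chi\,r\big). \tag{5}$$
Here $(\xi,\chi)\in E_0\times\mathbb R$ is centred Gaussian, independent of $\mathbf W$, with covariance
$$\lim_{T\to\infty}T^{-\nu}\int_0^T\binom{\Psi_sg_0(r)}{\gamma}\binom{\Psi_sg_0(r)}{\gamma}^{\!\top}ds,\qquad \Psi_s=e^{(A-a/2)s}P_0.$$
The row vector $\gamma$ is $-\ell f''(0)[\,r,\,D^{-1}g_v(0)\,\cdot\,]$ in the noisy case and $0$ in the quiet case. The limit exists because the entries of the integrand are linear combinations of functions $s^je^{i\omega s}$ with $j\le\nu-1$ and $\omega$ real.

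**Theorem 1.** *Assume (A1)–(A3), fix $L>0$, and let $\varepsilon\to0$.*

*(a) $\sup_{0\le t\le T+L}|X_t-x_{t-T}|\to0$ in probability.*

*(b) Jointly with $\mathbf W$, in $C([-L,L];\mathbb R^n)$,*
$$\lambda_\varepsilon^{-1}\Big(X_{T+t}-\mathcal H\big(\varepsilon e^{A(T+t)}\mathbf W\big)\Big)\ \Longrightarrow\ G_t:=(\mathcal S_W\Phi)_t.$$

*(c) Exclude the case $\mu=1$, $k=0$, $\gamma=0$. Then for each $t$, $G_t\ne0$ a.s. on $\{W>0\}$.*

*(d) Let $b$ be the largest real part of an eigenvalue of $A$ other than $a$, with $b=-\infty$ if $n=1$. If $b\le a/2$, the centring in (b) equals $x_t$. If $b>a/2$, let $j$ be the size of the largest Jordan block with real part $b$, and put*
$$\lambda_\varepsilon'=\varepsilon^{1-b/a}T^{j-1},\qquad z_\varepsilon=\varepsilon e^{AT}(\mathbf W-Wr).$$
*Then, uniformly for $|t|\le L$,*
$$X_{T+t}-x_t=\big(\mathcal S_W(e^{A\cdot}z_\varepsilon)\big)_t+o_P(\lambda'_\varepsilon).$$
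*For each $t$ this difference is $O_P(\lambda'_\varepsilon)$ and is not $o_P(\lambda'_\varepsilon)$.*

The exact order of $X_{T+t}-H(We^{at})$ is therefore as follows.

| Regime | Order |
|---|---|
| $b<a/2$, quiet case | $\sqrt\varepsilon$ |
| $b<a/2$, noisy case, $\gamma\ne0$ | $\sqrt{\varepsilon T}$ |
| $b=a/2$ | $\sqrt{\varepsilon T^{2k-1}}$ |
| $b>a/2$ | $\varepsilon^{1-b/a}T^{j-1}$ |

In the remaining case ($b<a/2$, noisy, $\gamma=0$), the theorem gives only the bound $o_P(\sqrt{\varepsilon T})$.

**Corollary 2.** *Consider the one-dimensional equation of Section 1. Assume that $f\in C^2(\mathbb R_+)$, that its flow does not blow up, and that $\sigma\ge0$ is continuous with $\sigma(x)=\sigma'(0)x+O(x^2)$ near $0$. These assumptions follow from those of [1]. Then $\varepsilon^{-1/2}(X_{T+t}-x_t)\Rightarrow G_t$ in $C[-L,L]$, jointly with $W$. On $\{W=0\}$ we have $G=0$, and on $\{W>0\}$*
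$$G_t=f(x_t)\int_{\mathbb R}\left(\mathbf 1_{s\le t}\frac{\sqrt{\sigma(x_s)}}{f(x_s)}-\frac{\sqrt{\sigma'(0)}}{a\sqrt{We^{as}}}\right)d\beta_s. \tag{6}$$

**Examples.** Let $\mathsf N$ be a standard normal variable independent of $W$.

For the Wright–Fisher diffusion, $f=ax(1-x)$ and $\sigma=x(1-x)$, and (6) gives
$$\varepsilon^{-1/2}\Big(X_T-\frac{W}{1+W}\Big)\Longrightarrow\sqrt{\frac{W(1+W^2)}{a(1+W)^4}}\ \mathsf N.$$

Next take the diffusion version of the "bare bones" model discussed in [1, 3], with resident density $z=a_1+v$. The drifts are $u(a_2-\alpha z-u)$ and $z(a_1-z-\alpha u)$. The noises are independent, with variances $\varepsilon u(a_2+\alpha z+u)$ and $\varepsilon z(a_1+z+\alpha u)$. Suppose $a=a_2-\alpha a_1>0$. Then $|\gamma|^2=2\alpha^2$, and the last remark of Section 5 gives
$$(\varepsilon T)^{-1/2}(X_{T+t}-x_t)\Longrightarrow(\sqrt2\,\alpha/a)\,\mathsf N\,f(x_t).$$

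## 3. Analytic tools

Fix $0<p<\frac12<q<1$ such that the eigenvalues on $E_-$ have real part $<pa$ and those on $E_+$ have real part $>qa$. Constants may depend on $L$. On bounded sets, (A1) gives
$$|Q(x)|\le C|x|^2,\qquad|Q'(x)|\le C|x|,\qquad|Q_u(x)|\le C|u||x|. \tag{7}$$
Let $\mathcal B$ be the Banach space of measurable functions $F:(-\infty,L]\to\mathbb R^n$ with $\|F\|=\sup_te^{-pat}|F_t|<\infty$.

**Lemma 1.** *(a) The limit defining $\mathcal H$ exists locally uniformly on $E_+$. We have $\mathcal H(z)=z+O(|z|^2)$ on bounded sets, and $\mathcal H(e^{At}z)=\phi_t(\mathcal H(z))$ for $t\ge0$.*

*(b) Let $J$ be a measurable matrix function with $|J_s|\le Ke^{as}$. For $F\in\mathcal B$, the equation*
$$G_t=F_t+\int_{-\infty}^te^{A(t-s)}J_sG_s\,ds$$
*has a unique solution $G=\mathcal S[J]F$ in $\mathcal B$, and $\|\mathcal S[J]\|\le C_K$. For fixed $K$, $\|\mathcal S[J]-\mathcal S[\tilde J]\|\to0$ as $\sup|J-\tilde J|\to0$. In particular, $\mathcal S_w$ is norm continuous in $w$.*

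*Proof.* (a) Consider continuous functions $h$ on $(-\infty,0]$ with norm $\sup e^{-qat}|h_t|$. For $R\in(0,\infty]$ put
$$(\Gamma_Rh)_t=e^{At}z+\int_{-\infty}^t\mathbf 1_{s\ge-R}\,e^{A(t-s)}Q(h_s)\,ds.$$
Since $2q>1$, (7) shows that for small $z$ all the $\Gamma_R$ are $\frac12$-contractions of a fixed small ball. On that ball, $\Gamma_R-\Gamma_\infty=O(e^{-(2q-1)aR})$. Hence the fixed points $h^R$ converge to $h^\infty$, uniformly in small $z$.

Now $h_0^R=\phi_R(e^{-AR}z)$. Also $h^\infty$ has norm $O(|z|)$, so $h^\infty_0=z+O(|z|^2)$. The identity
$$\phi_{R+t}(e^{-A(R+t)}z)=\phi_t\big(\phi_R(e^{-AR}e^{-At}z)\big)$$
extends the convergence to all bounded sets and gives the conjugacy.

(b) Let $\mathcal T_J$ be the integral operator in the equation. By induction,
$$|(\mathcal T_J^iF)_t|\le\frac{(CK)^ie^{(p+i)at}}{p(p+1)\cdots(p+i-1)}\|F\|.$$
So the Neumann series for $(I-\mathcal T_J)^{-1}$ converges. Moreover,
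$$\|\mathcal T_J-\mathcal T_{\tilde J}\|\le C\int_{-\infty}^Le^{(p-1)as}|J_s-\tilde J_s|\,ds,$$
and the integrand is at most $2Ke^{pas}$. Dominated convergence and the resolvent identity finish the proof. ∎

Put $\rho_t=\varepsilon e^{at}=e^{a(t-T)}$. For a process $F$ on $[0,T+L]$, let $F^\sharp_t=F_{T+t}$, extended by zero for $t<-T$. We write
$$\|F\|:=\|F^\sharp\|=\sup_{0\le t\le T+L}\rho_t^{-p}|F_t|.$$
The notation $F_t\lesssim e_t$ means $|F_t|\le K_\varepsilon e_t$ for all $t$ in the stated range, with $K_\varepsilon=O_P(1)$. The default range is $[0,T+L]$.

We often use the standard inequality
$$\mathsf P\Big(\sup_t\Big|\int^t h\,dB\Big|>\alpha\Big)\le\frac{\delta^2}{\alpha^2}+\mathsf P\Big(\int|h|^2ds>\delta^2\Big), \tag{8}$$
which follows from stopping and Doob's inequality.

**Lemma 2.** *Let $h$ be progressively measurable with $\int\rho_s^{-2\theta}|h_s|^2ds<\infty$. Put $N_t=\int_{-\infty}^t\rho_s^{-\theta}h_s\,dB_s$, where $h_s=0$ for $s<0$ if $B$ is one-sided. Let $\Lambda$ be a square matrix and $\Lambda_\theta=\Lambda-\theta a$.*

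*(i) If the eigenvalues of $\Lambda_\theta$ have negative real part, except possibly for a simple zero, then $\big|\int_{-\infty}^te^{\Lambda(t-s)}h_s\,dB_s\big|\le C\rho_t^\theta\sup|N|$.*

*(ii) If they all have positive real part, then $\big|\int_t^\infty e^{\Lambda(t-s)}h_s\,dB_s\big|\le C\rho_t^\theta\sup|N|$.*

*Proof.* After division by $\rho_t^\theta$, each integral is $\int e^{\Lambda_\theta(t-s)}dN_s$. Integration by parts turns it into $\pm N_t+\int\Lambda_\theta e^{\Lambda_\theta(t-s)}N_s\,ds$ over the same half-line. The kernel is integrable on that half-line. ∎

For a triple $\mathbf h=(h^1,h^2,h^3)$ of integrands, define
$$(\mathcal N\mathbf h)_t=\int_{-\infty}^te^{A(t-s)}(P_-h^1_s+P_+h^2_s)\,dB_s-\int_t^\infty e^{A(t-s)}P_+h_s^3\,dB_s,$$
$$[\mathbf h]^2=\int_{-\infty}^{T+L}\Big(\frac{|h^1_s|^2+|h_s^3|^2}{\rho_s^{2p}}+\frac{|h_s^2|^2}{\rho_s^{2}}\Big)ds+\int_{T+L}^\infty\frac{|h_s^3|^2}{\rho_s^{2q}}\,ds.$$
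Apply Lemma 2 to the four pieces, with $\theta=p,p,1,q$ respectively, and use (8). This gives
$$[\mathbf h]=O_P(1)\ \Rightarrow\ \|\mathcal N\mathbf h\|=O_P(1),\qquad[\mathbf h]=o_P(1)\ \Rightarrow\ \|\mathcal N\mathbf h\|=o_P(1). \tag{9}$$
The same holds in $\mathcal B$ when $T=0$ and $B$ is replaced by the two-sided motion $\beta$.

In the quiet case put
$$\mathbf h^w_s=\Big(g(H(w\rho_s)),\ P_+\big[g(H(w\rho_s))-g_0(w\rho_sr)\big],\ g_0(w\rho_sr)\Big).$$
Since $H(z)=zr+O(z^2)$ and $r_u>0$, the three components are $O(\rho_s^{1/2})$, $O(\rho_s^{3/2})$ and $O(\rho_s^{1/2})$ on the ranges appearing in $[\,\cdot\,]$. These bounds are locally uniform in $w$. Hence $[\mathbf h^w]<\infty$. When $\nu=0$, the process (4) is $\mathcal N\mathbf h^W$ with $T=0$ and $B=\beta$. In particular it is well defined and lies in $\mathcal B$.

## 4. Comparison with the branching diffusion

Define
$$\zeta_t=\mu\sqrt\varepsilon\int_0^te^{D(t-s)}g_v(X_s)\,dB_s,\qquad\tilde X=X-\zeta=(U,\tilde V),$$
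$$\eta_t=\rho_t+\mu\sqrt\varepsilon(1+t),\qquad\kappa_t=\rho_t^{3/4}+\mu\sqrt\varepsilon(1+t)^4.$$
On $[0,T+L]$ we have $\eta_t+\int_0^t\eta_s\,ds\le C\kappa_t\le C'\rho_t^{1/2}$.

**Lemma 3.** *We have $\tilde X_t\lesssim\rho_t$, and $\zeta_t\lesssim\mu\sqrt\varepsilon\min(1+t,\rho_t^{-\alpha})$ for every $\alpha>0$. In particular, $X_t\lesssim\eta_t$.*

*Proof.* Let $\tau$ be the first time at which $|X_t|\ge1$ or $\int_0^t|X_s|ds\ge1$, capped at $T+L$. By (7),
$$\rho_t^{-1}\,\ell U_t\,\exp\Big(-C\int_0^t|X_s|\,ds\Big) \tag{10}$$
is a nonnegative local supermartingale up to $\tau$, started at $\ell y$. So $U_t\lesssim\rho_t$ on $[0,\tau]$.

Next,
$$\tilde V_t=\int_0^te^{D(t-s)}\big[(A_{21}U_s+Q_v(X_s))\,ds+(1-\mu)\sqrt\varepsilon\,g_v(X_s)\,dB_s\big]. \tag{11}$$
In the quiet case, $\varepsilon\int_0^\tau\rho_s^{-2}|g_v(X_s)|^2ds=O_P(1)$. By Lemma 2, the stochastic term in (11) is then $\lesssim\rho_t$ on $[0,\tau]$. In the noisy case, (8) gives $\int_0^t(1+s)^{-1}g_v(X_s)\,dB_s\lesssim1$ on $[0,\tau]$. Two integrations by parts then give $\zeta_t\lesssim\sqrt\varepsilon(1+t)$ there, and hence $|\zeta_t|^2\lesssim\rho_t$.

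Using $|X|^2\le2|X||\tilde X|+|\zeta|^2$ and $|e^{Dt}|\le Ce^{at/2}$ in (11), we obtain
$$\frac{|\tilde X_t|}{\rho_t}\le O_P(1)+C\int_0^t|X_s|\,\frac{|\tilde X_s|}{\rho_s}\,ds,\qquad t\le\tau.$$
Since $\int_0^\tau|X_s|ds\le1$, Grönwall's inequality gives $\tilde X_t\lesssim\rho_t$, and so $X_t\lesssim\eta_t$, on $[0,\tau]$. By the definition of $\tau$, it follows that
$$\lim_{L_0\to\infty}\limsup_{\varepsilon\to0}\mathsf P(\tau\le T-L_0)=0.$$

On the interval $[T-L_0,T+L]$, which has fixed length, the usual fluid limit applies. It shows that a path starting in the unit ball stays within distance $1$ of the compact set $\{\phi_t(x):|x|\le1,\ 0\le t\le L+L_0\}$, with probability tending to one. Thus $X_t\lesssim1$ on $[0,T+L]$.

Consequently $g_v(X_t)\lesssim1$, and the bound $\zeta_t\lesssim\mu\sqrt\varepsilon(1+t)$ extends to $[0,T+L]$. The bound on $\tilde X$ extends too, because $\rho_t\ge e^{-aL_0}$ for $t\ge T-L_0$. Finally, Lemma 2(i) with $\Lambda=D$ and $\theta=-\alpha$ gives $\zeta_t\lesssim\mu\sqrt\varepsilon\rho_t^{-\alpha}$ for small $\alpha>0$, hence for all $\alpha>0$. ∎

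**Lemma 4.** *$U_t-\varepsilon Y_t\lesssim\rho_t\kappa_t$.*

*Proof.* Let $\tau_K$ be the first time at which $|U_t|>K\rho_t$ or $|X_t|>K\eta_t$, capped at $T+L$. By Lemma 3 it suffices to prove the bound on $[0,\tau_K]$ for each large fixed $K$. Put $Z=U/\varepsilon$. Before $\tau_K$,
$$dZ^i=\big((MZ)_i+O(e^{at}\eta_t)\big)dt+\sqrt{Z^i}\,\big(c_i(0)+\omega^i_t\big)\,dB,\qquad|\omega_t^i|\le C\eta_t.$$

Fix an integer $l\le T+L+1$ and work on $[0,l\wedge\tau_K]$. Put $\delta=\eta_l$, so that $\delta\le C$ and $|\omega^i|\le C\delta$. For $\iota>0$ define
$$S^i=Z^i+Y^i,\qquad\Xi^i=(Z^i-Y^i,\ \delta S^i)\in\mathbb R^2,\qquad\psi^i=(|\Xi^i|^2+\iota^2)^{1/2}.$$
We apply Itô's formula to $e^{-at}\sum_i\ell_i\psi^i$.

*First-order terms.* The drift of $\Xi^i$ is $\sum_jM_{ij}\Xi^j+O(e^{at}\eta_t)$. We have $M_{ij}\ge0$ for $j\ne i$, and $\big||\Xi^i|^2/\psi^i-\psi^i\big|\le\iota$. So the first-order part of the drift of $\psi^i$ is at most
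$$\sum_jM_{ij}\psi^j+C\iota+Ce^{at}\eta_t.$$

*Second-order terms.* Drop the index $i$. Let $\Gamma$ be the diffusion matrix of $\Xi$, and let $\Xi^\perp=(\delta S,\,Y-Z)$. The Itô correction equals
$$\frac{|\Xi^\perp\Gamma|^2+\iota^2|\Gamma|^2}{2\psi^3}.$$
A direct computation gives
$$\Xi^\perp\Gamma=2\delta\sqrt{ZY}\,\big[(\sqrt Y-\sqrt Z)\,c(0)+\sqrt Y\,\omega\big].$$
Use $4ZY\le S^2$, $S(\sqrt Y-\sqrt Z)^2\le(Y-Z)^2$ and $\delta S\le|\Xi|$. Then
$$|\Xi^\perp\Gamma|^2\le C\delta^2S\big[(Y-Z)^2+\delta^2S^2\big]\le C\delta|\Xi|^3.$$
So the first part of the correction is at most $C\delta$. Also $|\Gamma|^2\le CS\le C|\Xi|/\delta$. So the second part is bounded by $C/\delta$ and tends to $0$ pointwise as $\iota\to0$.

Now use $\ell_uM=a\ell_u$, take expectations and let $\iota\to0$. For every stopping time $\vartheta\le l\wedge\tau_K$ we get
$$\mathsf E\,e^{-a\vartheta}|Z_\vartheta-Y_\vartheta|\le C\Big(\delta+\int_0^l\eta_s\,ds\Big)\le C\big(\rho_l+\mu\sqrt\varepsilon(1+l)^2\big).$$
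Taking $\vartheta$ to be a first passage time gives
$$\mathsf P\Big(\sup_{t\le l\wedge\tau_K}e^{-at}|Z_t-Y_t|\ge R\kappa_l\Big)\le\frac CR\big(\rho_l^{1/4}+(1+l)^{-2}\big).$$
The sum of these bounds over $1\le l\le T+L+1$ is at most $C/R$. Since $\kappa_l\le C\kappa_t$ for $t\in[l-1,l]$, the lemma follows. ∎

From now on put $t_0=\log T$.

**Lemma 5.** *(a) For some $\theta_0>0$, a.s. $\sup_{t\ge0}e^{\theta_0t}|e^{-at}Y_t-Wr_u|<\infty$.*

*(b) On $\{W=0\}$, outside an event of vanishing probability, $U_t=Y_t=0$ for all $t\ge t_0$.*

*Proof.* (a) Choose $\theta\in(\frac12,1)$ with $\theta a>b$. Then $\int_0^\infty e^{-2\theta as}|g_0(Y_s)|^2ds<\infty$ a.s. Variation of constants and Lemma 2(i), applied to $M$ on $\ker\ell_u$, give $Y_t-r_u\ell Y_t=O(e^{\theta at})$ a.s. Lemma 2(ii) gives
$$We^{at}-\ell Y_t=\int_t^\infty e^{a(t-s)}\ell g_0(Y_s)\,dB_s=O(e^{\theta at})\quad\text{a.s.}$$

(b) Zero is absorbing for $Y$. It is absorbing for $U$ by (10), localized to bounded sets.

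There are $c_0,\delta_0>0$ such that both $S=\ell Y$ and, while $|X|\le\delta_0$, $S=\ell U/\varepsilon$ have drift at most $2aS$ and quadratic variation rate at least $c_0S$. Let $\pi$ solve $\pi'=c_0\pi^2/2-2a\pi$ with $\pi_0=8a/c_0$. It blows up at a finite time $t_*$. By Itô's formula, $s\mapsto\exp(-\pi_sS_{t+s})$ is a submartingale while these bounds hold. Letting $s\uparrow t_*$ gives
$$\mathsf P(Y_{t+t_*}=0\mid\mathcal F_t)\ge e^{-\pi_0\ell Y_t}, \tag{12}$$
$$\mathsf P\Big(U_{t+t_*}=0\ \text{ or }\sup_{[t,t+t_*]}|X|\ge\delta_0\ \Big|\ \mathcal F_t\Big)\ge e^{-\pi_0\ell U_t/\varepsilon}. \tag{13}$$

Since $\operatorname{Var}(W\mid\mathcal F_t)\le Ce^{-2at}\ell Y_t$, Chebyshev's inequality gives $\mathsf P(W=0\mid\mathcal F_t)\le C/\ell Y_t$. By Lévy's zero–one law, $\ell Y$ is bounded a.s. on $\{W=0\}$. By (12) and the same law, $Y$ hits $0$ a.s. on $\{W=0\}$.

Now fix $t$. On $\{Y_t=0\}$, Lemma 4 gives $U_t/\varepsilon\to0$ in probability. So (13) and Lemma 3 give $\mathsf P(Y_t=0,\ U_{t+t_*}\ne0)\to0$. Let $t\to\infty$ to conclude. ∎

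## 5. Proofs of Theorem 1 and Corollary 2

Put $x^\varepsilon_t=\mathcal H(\varepsilon e^{At}\mathbf W)$. By Lemma 1, $x^\varepsilon$ solves the ODE, $x_t^\varepsilon\lesssim\rho_t$, and $x_0^\varepsilon=\varepsilon\mathbf W+O_P(\varepsilon^2)$. Since $a$ is strictly dominant and $\mathcal H$ is continuous,
$$\sup_{t\le T+L}|x^\varepsilon_t-H(\rho_tW)|=o_P(1). \tag{14}$$
Let $\hat{\mathbf W}=e^{-At_0}P_+Y_{t_0}$ and $\hat W=\ell\hat{\mathbf W}$. These are $\mathcal F_{t_0}$-measurable, and $\hat{\mathbf W}-\mathbf W=o_P(1)$.

Let $\Delta=\tilde X-x^\varepsilon$. Variation of constants gives the pathwise identity
$$\Delta_t=F_t+\int_0^te^{A(t-s)}J_s\Delta_s\,ds,\qquad J_s=\int_0^1Q'(x^\varepsilon_s+\theta\Delta_s)\,d\theta\lesssim\rho_s. \tag{15}$$
Let $\tilde g$ be $g$ with its last $m$ rows multiplied by $1-\mu$. By (2), the forcing term splits as
$$F=F^{\rm in}+\sqrt\varepsilon\,\mathcal N\mathbf h+F^{\rm cr}+F^{\rm res},$$
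where
$$\begin{aligned}
F^{\rm in}_t&=\varepsilon e^{At}(P_-+P_0)y+e^{At}(\varepsilon\mathbf W-x_0^\varepsilon)+\sqrt\varepsilon\int_0^{t\wedge t_0}e^{A(t-s)}P_+\big[g(X_s)-g_0(\varepsilon Y_s)\big]dB_s,\\
\mathbf h_s&=\mathbf 1_{s\ge0}\Big(\tilde g(X_s),\ \mathbf 1_{s\ge t_0}P_+\big[g(X_s)-g_0(\varepsilon Y_s)\big],\ g_0(\varepsilon Y_s)\Big),\\
F_t^{\rm cr}&=\sqrt\varepsilon\int_0^te^{A(t-s)}P_0\,g(X_s)\,dB_s,\\
F_t^{\rm res}&=\int_0^te^{A(t-s)}\big[Q(X_s)-Q(\tilde X_s)\big]ds.
\end{aligned}$$
All stochastic integrands here are adapted. We estimate the four terms in turn.

### Step 1: $\|F^{\rm in}\|=o_P(\lambda_\varepsilon)$

The first summand has norm $O(\varepsilon^{1-p}+\mathbf 1_{k\ge1}\sqrt\varepsilon\,T^{k-1})$. The second has norm $O_P(\varepsilon)$.

For $t\le t_0$, the equations for $X$ and $Y$ show that the third summand equals
$$P_+(U_t-\varepsilon Y_t)-\int_0^te^{A(t-s)}P_+Q_u(X_s)\,ds.$$
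This is $\lesssim\rho_t\kappa_{t_0}$ by (7) and Lemmas 3 and 4. For $t>t_0$, the third summand is $e^{A(t-t_0)}$ times its value at $t_0$, so the same bound holds. Finally,
$$\kappa_{t_0}=(\varepsilon T^a)^{3/4}+\mu\sqrt\varepsilon(1+\log T)^4=o(\lambda_\varepsilon).$$

### Step 2: $\|\mathcal N\mathbf h\|=O_P(1)$

We claim that
$$h_s^1\lesssim\rho_s^{1/2},\qquad h^2_s\lesssim\rho_s^{1/2}\kappa_s,\qquad h_s^3\lesssim\rho_s^{1/2}, \tag{16}$$
where the last bound holds on all of $[0,\infty)$. The first and third bounds follow from Lemmas 3 and 5(a).

For the second, only the rows $i\le d$ of $g(X_s)-g_0(\varepsilon Y_s)$ matter. They equal
$$\sqrt{U^i_s}\,\big(c_i(X_s)-c_i(0)\big)+\Big(\sqrt{U^i_s}-\sqrt{\varepsilon Y_s^i}\Big)c_i(0).$$
The first term is $\lesssim\rho_s^{1/2}\eta_s$. On $\{W>0\}$, the second is at most $C|U_s^i-\varepsilon Y_s^i|/\sqrt{\varepsilon Y^i_s}$. For $s\ge t_0$ this is $\lesssim\rho_s^{1/2}\kappa_s$, by Lemmas 4 and 5(a). On $\{W=0\}$, the second term vanishes for $s\ge t_0$ outside an event of vanishing probability, by Lemma 5(b). This proves (16).

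Since $\kappa_s^2/\rho_s\le2\rho_s^{1/2}+2\mu e^{-as}(1+s)^8$, (16) gives $[\mathbf h]=O_P(1)$. Now apply (9).

### Step 3: the critical term

This term vanishes if $k=0$, so let $k\ge1$. Write
$$F^{\rm cr}_t=\sqrt\varepsilon\,e^{A(t-T)}N_t,\qquad N_t=\int_0^t\Psi_{T-s}\,\rho_s^{-1/2}P_0g(X_s)\,dB_s.$$
We have $|\Psi_s|\le C(1+|s|)^{k-1}$ and $\rho_s^{-1/2}P_0g(X_s)\lesssim1$. So (8) gives
$$\sup_{t\le T+L}|N_t|=O_P(T^{k-1/2}),\qquad\sup_{T-t_0\le t\le T+L}|N_t-N_T|=o_P(T^{k-1/2}).$$
The factor $\rho_t^{-p}|e^{A(t-T)}P_0|$ is bounded for $t\le T+L$, and it tends to zero uniformly for $t\le T-t_0$. Hence replacing $N_t$ by $N_T$ costs only $o_P(\sqrt\varepsilon\,T^{k-1/2})$ in norm.

By Lemmas 3–5, uniformly on $[t_0,T-t_0]$,
$$\rho_s^{-1/2}P_0g(X_s)-\sqrt{\hat W}P_0g_0(r)=o_P(1).$$
The two end intervals of length $t_0$ contribute quadratic variation $O_P(t_0T^{2k-2})$. Using (8) again, we get in $\mathcal B$
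$$(F^{\rm cr})^\sharp=\sqrt\varepsilon\,e^{A\cdot}\sqrt{\hat W}\,\xi_T+o_P(\lambda_\varepsilon),\qquad\xi_T=\int_{t_0}^T\Psi_{T-s}\,g_0(r)\,dB_s. \tag{17}$$

### Step 4: the resident term

This term vanishes if $\mu=0$, so let $\mu=1$. Decrease $\theta_0$ so that $\theta_0<a/2$ and $e^{(A-a)t}=r\ell+O(e^{-\theta_0t})$. Put $e_s=e^{-\theta_0s}+\rho_s^{1/2}$. Then
$$\tilde X_s/\rho_s-Wr\lesssim e_s. \tag{18}$$
For the $u$-coordinates this follows from Lemmas 4 and 5(a). For the $v$-coordinates, insert the bound on $U$ into (11), and use $r_v=(a-D)^{-1}A_{21}r_u$ and $Q_v(X_s)/\rho_s\lesssim\rho_s+e^{-as}(1+s)^2$.

Since $f\in C^3$, on bounded sets
$$Q(x+z)-Q(x)-Q(z)=f''(0)[x,z]+O\big(|x||z|(|x|+|z|)\big).$$
Together with (18), this gives
$$Q(X_s)-Q(\tilde X_s)=Q(\zeta_s)+\rho_sWf''(0)[r,\zeta_s]+\mathcal R_s,\qquad\mathcal R_s\lesssim\rho_se_s|\zeta_s|.$$
We estimate the three contributions to $F^{\rm res}$, using Lemma 3 with $\alpha<\theta_0/a$.

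- By (A1), $Q(\zeta_s)\in\{0\}\times\mathbb R^m$. So this term is propagated by $e^{D(t-s)}$ and contributes $\lesssim\varepsilon(1+t)^2$. Its norm is $O_P(\varepsilon^{1-p})$.
- The term $\mathcal R$ contributes $\lesssim\rho_t\int_0^{T+L}e_s|\zeta_s|\,ds$. This is $\lesssim\sqrt\varepsilon\rho_t$, because $e_s|\zeta_s|\lesssim\sqrt\varepsilon\big(e^{-\theta_0s}(1+s)+\rho_s^{1/2-\alpha}\big)$.
- The middle term contributes $\rho_tW\int_0^te^{(A-a)(t-s)}f''(0)[r,\zeta_s]\,ds$. Replacing the exponential by $r\ell$ causes an error $\lesssim\sqrt\varepsilon\rho_t^{1-\alpha}$.

Moreover, $\int_0^t\zeta_s\,ds=D^{-1}(\zeta_t-\sqrt\varepsilon N'_t)$, where $N_t'=\int_0^tg_v(X_s)\,dB_s$. Therefore, up to an error of norm $O_P(\sqrt\varepsilon)$,
$$F^{\rm res}_t=-\sqrt\varepsilon\,\rho_tW\,r\,\ell f''(0)[r,D^{-1}N_t'].$$

The integrand $g_v(X_s)$ is $\lesssim1$, and it tends to $g_v(0)$ in probability uniformly on $[t_0,T-t_0]$. The argument of Step 3 now applies to $N'$, with $\rho_t$ in place of $e^{A(t-T)}P_0$. It gives, in $\mathcal B$,
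$$(F^{\rm res})^\sharp=\sqrt\varepsilon\,e^{A\cdot}r\,\hat W\chi_T+o_P(\sqrt{\varepsilon T}),\qquad\chi_T=\gamma\,(B_T-B_{t_0}). \tag{19}$$

### Step 5: proof of (a) and (b)

Steps 1–4 give $\|F\|=O_P(\lambda_\varepsilon)$. By (15) and Lemma 1(b), $\|\Delta\|=O_P(\lambda_\varepsilon)$. Together with (14) and Lemma 3, this proves (a).

It also follows that $\sup_{s\le L}|J^\sharp_s-Q'(H(\hat We^{as}))|=o_P(1)$. Lemma 1(b) then gives
$$\lambda_\varepsilon^{-1}\Delta^\sharp=\mathcal S_{\hat W}\big(\lambda_\varepsilon^{-1}F^\sharp\big)+o_P(1)\quad\text{in }\mathcal B. \tag{20}$$
By Lemma 3, $\sup_{|t|\le L}|\zeta_{T+t}|=o_P(\lambda_\varepsilon)$. So it remains to find the limit law of (20).

*Case $\nu\ge1$.* By Steps 1 and 2 and by (17) and (19),
$$\lambda_\varepsilon^{-1}F^\sharp=e^{A\cdot}\,T^{-\nu/2}\big(\sqrt{\hat W}\xi_T+\hat W\chi_Tr\big)+o_P(1).$$
The Gaussian vector $T^{-\nu/2}(\xi_T,\chi_T)$ is independent of $\hat{\mathbf W}$ and converges in law to $(\xi,\chi)$. Continuity of $w\mapsto\mathcal S_w$ gives (b).

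*Case $\nu=0$.* Here $\mu=k=0$. The triple $\hat{\mathbf h}_s=\mathbf 1_{s\ge t_0}\mathbf h_s^{\hat W}$ is adapted. Like $\mathbf h$, it satisfies (16) with $\kappa_s=\rho_s^{3/4}$.

Hence the times $|s-T|>R$ contribute at most $O_P(1)e^{-\delta R}$ to $[\mathbf h-\hat{\mathbf h}]^2$, for some $\delta>0$. On the remaining times, the integrands tend to zero uniformly in probability, by (a), Lemma 5(a) and continuity of $g$. Thus $[\mathbf h-\hat{\mathbf h}]=o_P(1)$. By (9) and Step 1,
$$\varepsilon^{-1/2}F^\sharp=(\mathcal N\hat{\mathbf h})^\sharp+o_P(1).$$

Let $\Phi^w$ denote (4) with $W=w$. Let $\Phi^{w,T}$ be the same process with the integration restricted to $s\ge t_0-T$, and set to zero for $t<-T$. Given $\mathcal F_{t_0}$, the process $(\mathcal N\hat{\mathbf h})^\sharp$ has the law of $\Phi^{w,T}$ at $w=\hat W$.

If $w'\to w$ and $T\to\infty$, then $\Phi^{w',T}\to\Phi^w$ in $\mathcal B$ in probability. Indeed, (9) and dominated convergence handle the change of integrand. The cutoff at $-T$ is harmless because $e^{-pat}\Phi^w_t\to0$ as $t\to-\infty$, as one sees by using (9) with a slightly larger $p$.

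Conditioning on $\mathcal F_{t_0}$ in (20), and using continuity of $\mathcal S_w$ and $\hat{\mathbf W}-\mathbf W=o_P(1)$, we obtain (b).

### Step 6: proof of (c) and (d)

For $z\in E_+\oplus E_0$, the function $G=\mathcal S_w(e^{A\cdot}z)$ solves the linear equation $\dot G=f'(H(we^{at}))G$. By (3), it is not identically zero unless $z=0$. Hence
$$z\mapsto\big(\mathcal S_w(e^{A\cdot}z)\big)_t\ \text{ is injective for each }t. \tag{21}$$
Note also that $g_0(r)$ has range $\mathbb R^d\times\{0\}$, and that $P_+$ and $P_0$ map this subspace onto $E_+$ and $E_0$.

*Proof of (c).* Condition on $W=w>0$. Then $G_t$ is Gaussian, so it suffices to show that its covariance is nonzero.

If $\nu=0$, the increments of $\beta$ after time $t$ contribute to $G_t$ the independent summand $(\mathcal S_w(e^{A\cdot}z))_t$, where
$$z=-\int_t^\infty e^{-As}P_+g_0(we^{as}r)\,d\beta_s\ne0\quad\text{a.s.}$$
If $k\ge1$, then $|\Psi_sg_0(r)|\ge s^{k-1}/C$ for large $s$, so $\xi\ne0$ a.s. If $k=0$ and $\gamma\ne0$, then $\chi\ne0$ a.s. In these last two cases $\sqrt w\,\xi+w\chi r\ne0$, since $\xi\in E_0$ and $r\in E_+$. In every case (21) completes the proof.

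*Proof of (d).* If $b\le a/2$, then $\mathbf W=Wr$, so $x^\varepsilon_{T+t}=x_t$.

Let $b>a/2$. Then $\lambda_\varepsilon=o(\lambda'_\varepsilon)$ and $z_\varepsilon=O_P(\lambda_\varepsilon')$. The difference of the two ODE solutions $x^\varepsilon_t$ and $H(\rho_tW)$ satisfies an equation of the form (15), with forcing $e^{A(t-T)}z_\varepsilon+e^{At}O_P(\varepsilon^2)$. In $\mathcal B$, the shifted forcing equals $e^{A\cdot}z_\varepsilon+o_P(\lambda'_\varepsilon)$. The stated expansion now follows from (14), Lemma 1(b) and part (b).

For the lower bound, note that $\mathsf EY^i_s>0$ for all $i$ and $s>0$. By (2), the covariance of $\mathbf W$ is therefore nondegenerate on $E_+$. By the Jordan form,
$$\liminf_{T\to\infty}\frac{|e^{AT}z|}{T^{j-1}e^{bT}}>0$$
for all $z\in E_+\cap\ker\ell$ outside a proper subspace. With positive probability $\mathbf W-Wr$ lies outside that subspace. By (21), the error is not $o_P(\lambda'_\varepsilon)$. This completes the proof of Theorem 1. ∎

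### Proof of Corollary 2

Take $d=1$, $m=0$, $y=r=\ell=1$ and $c_1(x)=\sqrt{\sigma(x)/x}$. Extend $c_1$ by its value at $0$, and extend $f$ to a $C^2$ function vanishing on $(-\infty,-1]$. Theorem 1 applies with $\nu=0$ and $P_+=1$. On $\{W=0\}$ we have $\Phi=0$, so $G=0$.

Condition on $W=w>0$. Both $\mathcal S_w\Phi$ and the right side of (6) solve
$$dG_t=f'(x_t)G_t\,dt+\sqrt{\sigma(x_t)}\,d\beta_t.$$
So they differ by a constant multiple of $f(x_t)$. As $t\to-\infty$, both equal
$$-\int_t^\infty e^{a(t-s)}\sqrt{\sigma'(0)we^{as}}\,d\beta_s+o_P(e^{at}).$$
For $\mathcal S_w\Phi$, this holds because the integral in (3) is $O(e^{(1+p)at})$. For (6), it holds because $f(x_t)=awe^{at}(1+O(e^{at}))$. Since $f(x_t)\sim awe^{at}$, the multiple is zero. ∎

**Remark.** By Lemma 1(a) and variation of constants, $x_t=We^{at}r+\int_0^\infty e^{As}Q(x_{t-s})\,ds$. Differentiating in $t$ gives $\mathcal S_W(We^{a\cdot}r)=f(x_\cdot)/a$. So in the noisy case with $k=0$ the limit is $G_t=\chi f(x_t)/a$, with $\chi\sim N(0,|\gamma|^2)$. The leading error is then a Gaussian time shift.

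## 6. The exact rate in the discrete model

The notation in this section is independent of the preceding ones. We recall the setting of [7].

Let $\xi_{n,i}(x)$, $x\ge0$, be offspring variables obtained from i.i.d. uniform variables by the quantile transform. They are assumed nonincreasing in $x$. Let $\mathcal F_n$ be generated by the uniform variables of the first $n$ generations. With $Z_0=Y_0=1$, define
$$Z_n=\sum_{i\le Z_{n-1}}\xi_{n,i}(Z_{n-1}/K),\qquad Y_n=\sum_{i\le Y_{n-1}}\xi_{n,i}(0).$$
Then $Z_n\le Y_n$. As in [7], assume that $\mathsf E\xi(x)^2$ is Lipschitz in $x$, and that $f(x)=x\,\mathsf E\xi(x)$ has two bounded continuous derivatives with $\|f'\|_\infty=f'(0)=R>1$.

It is shown in [7, §3.1] that $H(x)=\lim_nf^{\circ n}(x/R^n)$ exists, is $C^2$ and $1$-Lipschitz, and satisfies
$$H(0)=0,\qquad H(Rx)=f(H(x)),\qquad H'(x)=\prod_{j\ge1}\frac{f'(H(xR^{-j}))}{R}.$$
Put $W_n=R^{-n}Y_n$, $W=\lim W_n$ and $N=\lfloor\log_RK\rfloor$. The main theorem of [7] bounds the difference in (a) below by $O_P(K^{-1/2}\log K)$.

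**Theorem 3.** *(a) Under these assumptions, as $K\to\infty$,*
$$Z_N/K-H(WR^N/K)=O_P\big(\sqrt{\log K/K}\big).$$

*(b) Suppose also that $\xi(0)$ is bounded and that $x^{-1}\mathsf E(\xi(0)-\xi(x))^2\to\vartheta$ as $x\downarrow0$. Put $b=-f''(0)/2$. Then, along $K=R^N$,*
$$\sqrt{K/N}\,\big(Z_N/K-H(W)\big)\Longrightarrow\varsigma\,WH'(W)\,\mathsf N,\qquad\varsigma^2=\frac1{2R^2}\Big(\vartheta+\frac{b\operatorname{Var}\xi(0)}{R(R-1)}\Big),$$
*where $\mathsf N$ is standard normal and independent of $W$.*

For binary splitting, $\xi(x)=1+\mathrm{Bernoulli}(c/(1+x))$ with $0<c\le1$, we have $\vartheta=b=c$ and $H'>0$. So the limit is nondegenerate and the rate in (a) is optimal. The factor $\log K$ of [7] can thus be reduced to $\sqrt{\log K}$ and no further.

*Proof.* (a) Put $Q(x)=f(x)-Rx\le0$, $\bar Z_n=Z_n/K$, $D_n=Y_n-Z_n$ and $e_n=D_n-\mathsf E[D_n\mid\mathcal F_{n-1}]$. Let $M_n=\sum_{j\le n}R^{-j}e_j$. Then
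$$R^{-n}D_n=M_n-K\sum_{j=1}^nR^{-j}Q(\bar Z_{j-1}), \tag{22}$$
$$v_n:=\mathsf E[e_n^2\mid\mathcal F_{n-1}]=D_{n-1}\operatorname{Var}\xi(0)+Z_{n-1}\operatorname{Var}\big(\xi(0)-\xi(x)\big)\big|_{x=\bar Z_{n-1}}. \tag{23}$$

We have $|Q(x)|\le Cx^2$, $\mathsf EY_n^2\le CR^{2n}$, and
$$\mathsf E(\xi(0)-\xi(x))^2\le\mathsf E\xi(0)^2-\mathsf E\xi(x)^2\le Cx.$$
So (22) and (23) give $\mathsf ED_n+\mathsf Ev_n\le CR^{2n}/K$. By (22) and orthogonality of martingale increments,
$$\mathsf E|M_n|\le CR^n/K,\qquad\mathsf E(M_n-M_l)^2\le C(n-l)/K\quad(l\le n). \tag{24}$$

Let $W'=W_N-M_N$. By (22), $W'\ge R^{-N}Z_N\ge0$. Put $x_n=H(W'R^n/K)$, so that $x_n=f(x_{n-1})$. By (22), the difference $\Delta_n=\bar Z_n-x_n$ satisfies
$$\Delta_n=F_n+\sum_{j=1}^nR^{n-j}\big(Q(\bar Z_{j-1})-Q(x_{j-1})\big),$$
$$F_n=\frac{R^n}K\big(W_n-W_N+M_N-M_n+O_P(K^{-1})\big),$$
where the $O_P$ term does not depend on $n$.

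From $\mathsf E|W_n-W_N|\le CR^{-n/2}$ and (24), we get $\sum_{n\le N}|F_n|=O_P(K^{-1/2})$. Since $|Q'(x)|\le Cx$,
$$|\Delta_n|\le|F_n|+\Lambda\frac{R^n}K\sum_{j<n}|\Delta_j|,\qquad\Lambda=C\big(\sup_jW_j+W'\big)=O_P(1).$$
The discrete Grönwall inequality gives $\sum_{n\le N}|\Delta_n|\le e^{C\Lambda}\sum_{n\le N}|F_n|$. Therefore
$$\bar Z_N=H(W'R^N/K)+O_P(K^{-1/2}),\qquad W'=W-M_N+O_P(K^{-1/2}). \tag{25}$$
Since $M_N=O_P(\sqrt{N/K})$ by (24), part (a) follows.

(b) By (25), it suffices to show that $\sqrt{K/N}\,M_N\Rightarrow\varsigma W\mathsf N$ jointly with $W$. Let
$$I=\{j:\ N/2+\sqrt N<j\le N-\sqrt N\}.$$
The indices outside $I$ contribute $o_P(\sqrt{N/K})$ to $M_N$. For $j\le N/2$ this follows from the first bound in (24), and for the others from the second.

Doob's inequality gives $\max_{j\le N}|M_j|=O_P(\sqrt{N/K})$. So (22) gives $R^{-j}Z_j\to W$ in probability, uniformly for $\sqrt N\le j\le N-\sqrt N$. Insert this and $Q(x)=-bx^2+o(x^2)$ into (22). Since $\max_{j\in I}KR^{-j}|M_{j-1}|=o_P(1)$, we obtain, uniformly for $j\in I$,
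$$KR^{-2(j-1)}D_{j-1}\to\frac{bW^2}{R(R-1)}\quad\text{in probability}.$$
By (23), $u_j:=KR^{-2j}v_j\to2\varsigma^2W^2$ in probability, uniformly on $I$. Hence the martingale differences $m_j=\mathbf 1_{j\in I}\sqrt{K/N}\,R^{-j}e_j$ satisfy
$$\sum_j\mathsf E[m_j^2\mid\mathcal F_{j-1}]=\frac1N\sum_{j\in I}u_j\to\varsigma^2W^2\quad\text{in probability}.$$

Given $\mathcal F_{j-1}$, the variable $e_j$ is a sum of independent, centred, uniformly bounded variables. So $\mathsf E[e_j^4\mid\mathcal F_{j-1}]\le3v_j^2+Cv_j$. Since $KR^{-2j}\le1$ on $I$,
$$\sum_j\mathsf E[m_j^4\mid\mathcal F_{j-1}]\le N^{-2}\sum_{j\in I}(3u_j^2+Cu_j)=O_P(1/N).$$
This implies the conditional Lindeberg condition.

We now use the martingale central limit theorem [12, Corollary 3.1]. For a square-integrable martingale array with nested filtrations, it states that the conditional Lindeberg condition and convergence in probability of the summed conditional variances to $\eta^2$ imply stable convergence to $\eta\mathsf N$. Our filtration does not depend on $K$, so the theorem applies with $\eta=\varsigma W$. This proves (b). ∎
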